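\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}
\begin{center}
{\LARGE \bf A short derivation of}\\[1mm]
{\LARGE \bf classical molecular dynamics}\\[1mm]
{\LARGE \bf with Coulomb repulsion}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ambrosio, Friesecke and
Giannoulis on the classical limit of quantum molecular dynamics. The Coulomb force
near collisions is estimated only after the limit has been taken, so that the
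superharmonicity of the Coulomb potential is no longer needed.
\end{abstract}

\section{Introduction}

For regular potentials, the Wigner functions of solutions to the semiclassical
Schr\"odinger equation accumulate at measures which solve the Liouville equation
(Lions and Paul \cite{LP}, G\'erard \cite{Ge}). The potential energy of a molecule
is not regular: it is infinite where two nuclei meet, and may be merely Lipschitz
where electronic eigenvalues cross. Ambrosio, Friesecke and Giannoulis
\cite[Theorem 1.1]{AFG} proved that the limit nevertheless exists, and that the
Liouville equation holds across the Coulomb singularities, away from crossings.

Their proof rests on the bound
\begin{equation}\label{old}
   \sup_{\eps,t}\|U_s\Psi_\eps(\cdot,t)\|_{L^2}<\infty
\end{equation}
for the nuclear repulsion $U_s$, which they deduce from $-\Delta U_s\ge0$. They use
it to control the nonlocal term of the Wigner equation three times: for
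equicontinuity in time, for the tails in a five-term splitting, and in a separate
two-scale analysis near the singular set. The later papers \cite{AFFGP,FLP} obtain
convergence without subsequences, for almost all data and for suitable mixed states
respectively. They work with Husimi transforms and again rely on \eqref{old}. We
know of no earlier proof of the theorem which avoids this bound. (Attractive
singularities are reached by classical orbits and pose a different problem; see
\cite{Ke,Lo}.)

Here we prove the whole theorem without \eqref{old}, and without ever estimating the
nonlocal term near a singularity. There are two observations. First, for compactness
the singular set can be treated as a part of spatial infinity. The energy alone keeps
the mass away from it, and one family of cutoffs serves for both. Second,
integrability of the force is asserted only for the limit measure. It is therefore
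enough to bound $\min\{U_s,k\}\Psi_\eps$ for fixed $k$, and for this function the
commutator with the kinetic energy contributes $O(\eps)$, whatever its sign. Besides
Kato's self-adjointness theorem and elementary real analysis, the proof uses only the
theorems of Arzel\`a--Ascoli, Bochner and L\'evy. No theory of Wigner measures is
assumed.

Several ingredients are borrowed. We construct the measures from their characteristic
functions, by the theorems of Ascoli and Bochner, as Ammari and Nier do in mean field
theory (\cite[Theorem 6.2]{AN1}, \cite[Section 3.2]{AN2}). The kernel $\rho_\eps$
below and its equation are standard \cite{LP}, and the control of mass at spatial
infinity is the argument of \cite[Lemma 3.3]{AFG}. Extending the limit equation
across the singular set by means of a decay estimate is the strategy of
\cite{AFFGP,FLP}. Testing against a truncated weight is familiar from elliptic
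estimates such as Agmon's \cite{Ag}.

We now fix the setting and state the theorem.

\head{Quantum dynamics}
Let $x=(R_1,\ldots,R_M)\in\R^d$, $d=3M$, be the positions of the nuclei, and let
$\eps$ run through a sequence of positive numbers tending to zero. We consider
\begin{equation}\tag{SE}\label{SE}
  i\eps\partial_t\Psi_\eps=H_\eps\Psi_\eps,\qquad \Psi_\eps(\cdot,0)=\Psi_\eps^0,
  \qquad H_\eps=-\frac{\eps^2}2\Delta+U,
\end{equation}
with a real potential of the form
\begin{equation}\label{U}
  U=U_b+U_s,\quad U_b\in W^{1,\infty}(\R^d),\quad
  U_s(x)=\sum_{\alpha<\beta}\frac{C_{\alpha\beta}}{|R_\alpha-R_\beta|},
  \quad C_{\alpha\beta}\ge0.
\end{equation}
Every Born-Oppenheimer ground state surface has this form (Remark 1). Let $\calS$ be
the set where $R_\alpha=R_\beta$ for some pair with $C_{\alpha\beta}\ne0$, and put
$U_s=+\infty$ there. Then, for some constant $C_0$,
\begin{equation}\label{P}
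\begin{gathered}
  U_s:\R^d\to[0,\infty]\mbox{ is continuous, and outside }\calS=\{U_s=\infty\}\\
  \mbox{it is smooth and satisfies }|\nabla U_s|\le C_0(1+U_s^2).
\end{gathered}
\end{equation}
By Kato's theorem \cite{Ka}, which covers bounded potentials plus pair potentials in
$L^2(\R^3)+L^\infty(\R^3)$, multiplication by $U$ is bounded from $H^2(\R^d)$ to
$L^2(\R^d)$ and $H_\eps$ is self-adjoint on $H^2(\R^d)$. So for $\Psi_\eps^0\in H^2$
the solution lies in $C(\R;H^2)\cap C^1(\R;L^2)$, and both $\|\Psi_\eps(\cdot,t)\|$
and $\|H_\eps\Psi_\eps(\cdot,t)\|$ are conserved. Throughout, $\|\cdot\|$ is the
$L^2$ norm.

\head{Wigner functions and their kernels}
We write the Wigner function as
\begin{equation}\label{W}
\begin{gathered}
  W_\eps(x,p,t)=\frac1{(2\pi)^d}\int_{\R^d}\rho_\eps(x,y,t)\,e^{-ip\cdot y}\dd y,\\
  \rho_\eps(x,y,t)=\Psi_\eps(x+\tfrac{\eps y}2,t)\,
  \overline{\Psi_\eps(x-\tfrac{\eps y}2,t)}.
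\end{gathered}
\end{equation}
All estimates will be made on the kernel $\rho_\eps$, on which the potential acts by
multiplication.

\head{Classical dynamics}
Newton's equations $\dot x=p$, $\dot p=-\nabla U(x)$ correspond to the Liouville
equation
\begin{equation}\tag{LE}\label{LE}
  \calL W=0,\qquad \calL=\partial_t+p\cdot\nabla_x-\nabla U(x)\cdot\nabla_p .
\end{equation}

\head{Main result}
The following is Theorem 1.1 of \cite{AFG}, with an explicit bound in (iii).
\emph{Narrow} convergence of measures means convergence against all bounded
continuous functions; it implies weak* convergence.

\begin{theorem}\label{main}
Let $U$ be as in \eqref{U}. Assume that $\Psi^0_\eps\in H^2(\R^d)$,
$\|\Psi^0_\eps\|=1$, $\|H_\eps\Psi^0_\eps\|\le c$ with $c$ independent of $\eps$, and
that the initial position densities are tight:
\begin{equation}\label{tight}
  \lim_{k\to\infty}\limsup_{\eps\to0}\int_{|x|>k}|\Psi^0_\eps|^2\dd x=0 .
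\end{equation}
Then the Wigner functions of the solutions to \eqref{SE} have these properties.
\\[1mm]
(i) (Compactness) A subsequence of $W_\eps$ converges in $\mathcal D'(\R^{2d+1})$ to
a limit $W$.
\\[1mm]
(ii) (Probability measures) $W$ is a narrowly continuous curve $t\mapsto W(t)$,
$t\in\R$, of probability measures on $\R^{2d}$.
\\[1mm]
(iii) (No concentration) For every $t$, $W(t)(\calS\times\R^d)=0$ and
$\nabla U_s\in L^1(\mathrm dW(t))$. In fact
\begin{equation}\label{moment}
  \int_{\R^{2d}}U_s^2\dd W(t)\le(c+\|U_b\|_\infty)^2 .
\end{equation}
(iv) (Liouville equation) For every open set $\Omega\subseteq\R^d$ on which $U_b$ is
$C^1$, and every $\phi\in C_c^\infty(\Omega\times\R^d\times\R)$,
\begin{equation}\label{weak}
  \int_\R\int_{\R^{2d}}\calL\phi\dd W(t)\dd t=0 .
\end{equation}
\end{theorem}

\head{Remarks}
1) For a molecule, $C_{\alpha\beta}=Z_\alpha Z_\beta$ and $U_b(x)=\inf_u q_x(u)$,
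where $u$ ranges over normalized antisymmetric $N$-electron states in $H^2$ and
\[
  q_x(u)=\frac12\|\nabla u\|^2+\Bigl\langle u,\Bigl(\sum_{i<j}\frac1{|r_i-r_j|}
  -\sum_{i,\alpha}\frac{Z_\alpha}{|r_i-R_\alpha|}\Bigr)u\Bigr\rangle .
\]
That $U_b\in W^{1,\infty}$ is known and is quoted in \cite{AFG}; we recall why. Put
$Z=\sum Z_\alpha$. Hardy's inequality $\|u/|r_i-R|\|\le2\|\nabla_{r_i}u\|$ gives
$q_x(u)\ge\frac12\|\nabla u\|^2-2ZN\|\nabla u\|$, while any fixed trial state bounds
$U_b$ from above. Thus $U_b$ is bounded, and the infimum may be restricted to
$\|\nabla u\|\le B$ with $B$ independent of $x$. For such $u$, the inequality
\[
  \Bigl|\frac1{|r-R|}-\frac1{|r-R'|}\Bigr|\le\frac{|R-R'|}{|r-R|\,|r-R'|},
\]
together with Cauchy--Schwarz and Hardy, gives $|q_x(u)-q_{x'}(u)|\le4ZB^2|x-x'|$.
The infimum inherits this Lipschitz bound.

\smallskip\noindent
2) Of $U_s$ we use only \eqref{P} and Kato's theorem. So the proof applies unchanged
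to $U_s=\sum C_{\alpha\beta}|R_\alpha-R_\beta|^{-\gamma}$ with $1<\gamma<3/2$, which
is not superharmonic.

\smallskip\noindent
3) We do not reprove \eqref{old}, which is a lemma in \cite{AFG} and not a part of
the theorem.

\section{Dynamics of the Wigner kernel}\label{S:kernel}

Set $A=c+\|U_b\|_\infty$ and $K=\sqrt{2A}$. For all $\eps$ and $t$, the function
$\psi=\Psi_\eps(\cdot,t)$ satisfies $\|\psi\|=1$ and
\begin{equation}\label{energy}
  \Bigl\|\Bigl(-\frac{\eps^2}2\Delta+U_s\Bigr)\psi\Bigr\|\le A,\qquad
  \|\eps\nabla\psi\|\le K,\qquad \int U_s|\psi|^2\dd x\le A .
\end{equation}
The first bound follows from the conservation laws. Pairing with $\psi$ gives
$\frac12\|\eps\nabla\psi\|^2+\int U_s|\psi|^2\le A$, hence the other two.

The potential enters the equation for $\rho_\eps$ through the difference quotient
\[
  D_\eps(x,y)=\frac{U(x+\frac{\eps y}2)-U(x-\frac{\eps y}2)}\eps .
\]
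Since $U$ is locally Lipschitz outside $\calS$, for each compact
$X\subset\R^d\setminus\calS$ there are $\delta,\ell>0$ such that
\begin{equation}\label{D}
  |D_\eps(x,y)|\le\ell|y|\qquad\mbox{whenever }x\in X,\ \eps|y|\le2\delta .
\end{equation}

\begin{lemma}\label{L:kernel} (Equation for the kernel)
The map $(y,t)\mapsto\rho_\eps(\cdot,y,t)\in L^1(\R^d)$ is $C^1$, and for all $y,t$
\begin{gather}
  \int|\rho_\eps|\dd x\le1,\qquad\int|\nabla_y\rho_\eps|\dd x\le K,\label{L1}\\
  \partial_t\rho_\eps=i\,\dv_x\nabla_y\rho_\eps-iD_\eps\rho_\eps .\label{KE}
\end{gather}
In particular, for $a\in C_c^1(\R^d)$,
\begin{equation}\label{dt}
  \Bigl|\partial_t\int a\rho_\eps\dd x\Bigr|
  \le K\|\nabla a\|_\infty+\|aD_\eps(\cdot,y)\|_\infty .
\end{equation}
\end{lemma}

\head{Proof}
The functions $\psi_\pm=\Psi_\eps(\cdot\pm\frac{\eps y}2,t)\in H^2$ are $C^1$ in
$(y,t)$ with values in $L^2$. So $\rho_\eps=\psi_+\overline{\psi_-}$ is $C^1$ with
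values in $L^1$, and the product rule gives
\[
  \nabla_y\rho_\eps=\frac\eps2\bigl(\overline{\psi_-}\,\nabla\psi_+
     -\psi_+\nabla\overline{\psi_-}\bigr),\qquad
  \dv_x\nabla_y\rho_\eps=\frac\eps2\bigl(\overline{\psi_-}\,\Delta\psi_+
     -\psi_+\Delta\overline{\psi_-}\bigr).
\]
Now \eqref{L1} follows from Cauchy--Schwarz and \eqref{energy}, and \eqref{KE} from
$\partial_t\Psi_\eps=\frac{i\eps}2\Delta\Psi_\eps-\frac i\eps U\Psi_\eps$. For
\eqref{dt}, multiply \eqref{KE} by $a$ and integrate by parts in $x$.\eop

\section{Construction of the limit measures}\label{S:measures}

Fix $\theta\in C_c^\infty((-2,2))$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$,
and put $\theta(\infty)=0$. By \eqref{P}, the cutoffs
\[
  \chi_k(x)=\theta(|x|/k)\,\theta(U_s(x)/k),\qquad k=1,2,\ldots,
\]
belong to $C_c^\infty(\R^d\setminus\calS)$. We first check that they discard little
mass.

\begin{lemma}\label{L:tight} (Tightness in $\R^d\setminus\calS$)
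For every $T>0$,
\[
  \lim_{k\to\infty}\ \limsup_{\eps\to0}\ \sup_{|y|,|t|\le T}\
  \int(1-\chi_k)|\rho_\eps|\dd x=0 .
\]
\end{lemma}

\head{Proof}
At $y=0$ we have $\rho_\eps=|\Psi_\eps|^2$ and $D_\eps=0$. Since
$1-\chi_k\le1-\theta(|x|/k)+U_s/k$, estimate \eqref{dt} with $a=\theta(|x|/k)$ and the
last bound in \eqref{energy} yield
\[
  \int(1-\chi_k)|\Psi_\eps(x,t)|^2\dd x
  \le\int_{|x|>k}|\Psi^0_\eps|^2\dd x+\frac{K\|\theta'\|_\infty|t|+A}k .
\]
For general $y$, use $|\rho_\eps|\le\frac12(|\psi_+|^2+|\psi_-|^2)$ and shift $x$ by
$\mp\eps y/2$. This bounds $\int(1-\chi_k)|\rho_\eps|\dd x$ by the same quantity plus
$\eps|y|\,\|\nabla\chi_k\|_\infty$. The claim follows from \eqref{tight}.\eop

\medskip
We shall use two classical facts about the characteristic function
$z\mapsto\int e^{iz\cdot w}\dd\mu(w)$ of a probability measure $\mu$ on $\R^n$
\cite[XIX.2, XV.3]{Fe}. \emph{Bochner's theorem:} if $F$ is continuous, $F(0)=1$, and
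all finite matrices $(F(z_j-z_l))_{j,l}$ are positive semidefinite, then $F$ is a
characteristic function. \emph{L\'evy's theorem:} if the characteristic functions of
$\mu_j$ converge pointwise to that of $\mu$, then $\mu_j\to\mu$ narrowly.

\begin{lemma}\label{L:limit} (Limit of the kernels)
There are a subsequence and a narrowly continuous curve of probability measures $W(t)$
on $\R^{2d}$ such that, for all $y$, $t$ and $a\in C_c(\R^d)$,
\begin{equation}\label{conv}
  \int_{\R^d}a(x)\rho_\eps(x,y,t)\dd x\to\int_{\R^{2d}}a(x)\,e^{iy\cdot p}\dd W(t).
\end{equation}
For $y=0$ this holds for every bounded continuous $a$.
\end{lemma}

\head{Proof}
Consider the continuous functions
\[
  F_\eps(\xi,y,t)=\int e^{i\xi\cdot x}\rho_\eps\dd x,\qquad
  F^k_\eps(\xi,y,t)=\int\chi_k\,e^{i\xi\cdot x}\rho_\eps\dd x ,
\]
which are bounded by $1$. Fix a ball in $\R^{2d+1}$ and $\eta>0$. By Lemma
\ref{L:tight} there is a $k$ such that $|F_\eps-F^k_\eps|\le\eta$ on the ball for all
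small $\eps$. By \eqref{L1}, \eqref{dt}, and \eqref{D} with
$X=\mathrm{supp}\,\chi_k$, we also have on the ball, for small $\eps$,
\[
  |\nabla_\xi F^k_\eps|\le2k,\qquad|\nabla_yF^k_\eps|\le K,\qquad
  |\partial_tF^k_\eps|\le K(\|\nabla\chi_k\|_\infty+|\xi|)+\ell|y| .
\]
Thus all but finitely many $F_\eps$ lie within $\eta$ of a uniformly Lipschitz family.
As $\eta$ is arbitrary, the sequence $F_\eps$ is equicontinuous on every ball. By
Arzel\`a--Ascoli, a subsequence converges locally uniformly to a continuous function
$F$, and $F(0,0,t)=1$.

Fix $t$. For $z=(\xi,y)$ put $u_z(x)=e^{i\xi\cdot x}\Psi_\eps(x+\eps y,t)$. A shift of
$x$ shows that
\[
  \int u_z\,\overline{u_{z'}}\dd x
  =e^{-i\eps(\xi-\xi')\cdot(y+y')/2}F_\eps(z-z',t)\to F(z-z',t).
\]
So each matrix $(F(z_j-z_l,t))_{j,l}$ is a limit of Gram matrices, and hence positive
semidefinite. Bochner's theorem provides a probability measure $W(t)$ with
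\[
  F(\xi,y,t)=\int e^{i(\xi\cdot x+y\cdot p)}\dd W(t),
\]
and $t\mapsto W(t)$ is narrowly continuous by L\'evy's theorem.

This proves \eqref{conv} for $a=e^{i\xi\cdot x}$. It extends to $a\in C_c^\infty$ by
Fourier inversion and dominated convergence, and then to $a\in C_c$ because both sides
are bounded by $\|a\|_\infty$. The last assertion is L\'evy's theorem applied to the
probability densities $|\Psi_\eps(\cdot,t)|^2$.\eop

\head{Proof of Theorem \ref{main} (i) and (ii)}
We show that $W_\eps$ converges to the curve just constructed. For
$\phi\in C_c^\infty(\R^{2d+1})$ define the Schwartz function
\[
  \widehat\phi(x,y,t)=\frac1{(2\pi)^d}\int\phi(x,p,t)\,e^{-ip\cdot y}\dd p,
  \qquad\mbox{so that}\quad\phi=\int\widehat\phi\,e^{iy\cdot p}\dd y .
\]
By Fubini's theorem, \eqref{conv}, and dominated convergence in $(y,t)$ with majorant
$\sup_x|\widehat\phi|$,
\begin{align*}
  \int\phi\,W_\eps\dd(x,p,t)&=\int\Bigl(\int\widehat\phi\,\rho_\eps\dd x\Bigr)\dd(y,t)\\
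  &\to\int\Bigl(\int\widehat\phi\,e^{iy\cdot p}\dd W(t)\Bigr)\dd(y,t)
  =\iint\phi\dd W(t)\dd t .\tag*{$\square$}
\end{align*}

\section{Derivation of the Liouville equation}\label{S:liouville}

So far only the bounds on the kinetic and potential energy have been used. The first
bound in \eqref{energy} now enters through Lemma \ref{L:trunc}, which is proved
directly from \eqref{P} and \eqref{energy} in the next section.

\head{Proof of Theorem \ref{main} (iii)}
The function $\min\{U_s,k\}^2$ is bounded and continuous. Lemma \ref{L:limit} with
$y=0$ and Lemma \ref{L:trunc} therefore give
\[
  \int\min\{U_s,k\}^2\dd W(t)
  =\lim_{\eps\to0}\bigl\|\min\{U_s,k\}\Psi_\eps(\cdot,t)\bigr\|^2\le A^2 .
\]
Letting $k\to\infty$, we obtain \eqref{moment} by monotone convergence. Since
$U_s=\infty$ on $\calS$, this forces $W(t)(\calS\times\R^d)=0$, and then by \eqref{P}
\begin{equation}\label{force}
  \int|\nabla U_s|\dd W(t)\le C_0(1+A^2)
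\end{equation}
for every $t$.\eop

\head{Proof of Theorem \ref{main} (iv)}
The proof consists of two applications of dominated convergence. The parameter $\eps$
occurs only in the first.

\head{Step 1: Test functions supported away from the singular set}\\[1mm]
Suppose that $\phi$ vanishes for $x$ outside a compact set
$X\subset\Omega\setminus\calS$, and take $\delta$ from \eqref{D}. Testing \eqref{KE}
with $a_\eps=\theta(\eps|y|/\delta)\,\widehat\phi\in C_c^\infty(\R^{2d+1})$ gives
\begin{equation}\label{tested}
  \int\Bigl(\int b_\eps\rho_\eps\dd x\Bigr)\dd(y,t)=0,\qquad
  b_\eps=(\partial_t+i\,\dv_x\nabla_y-iD_\eps)\,a_\eps .
\end{equation}
On the support of $a_\eps$ we have $|D_\eps|\le\ell|y|$. As $\widehat\phi$ is a
Schwartz function, it follows that $\sup_x|b_\eps|\le C(1+|y|+|t|)^{-d-2}$ with $C$
independent of $\eps$.

Fix $(y,t)$. For small $\eps$ the factor $\theta$ equals $1$ near $y$. Moreover
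$D_\eps\to y\cdot\nabla U$ uniformly on $X$, because $U$ is $C^1$ near $X$. Hence,
uniformly in $x$,
\[
  b_\eps\to(\partial_t+i\,\dv_x\nabla_y-iy\cdot\nabla U)\,\widehat\phi
  =\widehat{\calL\phi},
\]
and the limit is continuous and compactly supported in $x$. By \eqref{L1} and
\eqref{conv}, the inner integral in \eqref{tested} tends to
$\int\widehat{\calL\phi}\,e^{iy\cdot p}\dd W(t)$. Dominated convergence in $(y,t)$,
Fubini's theorem and Fourier inversion now give \eqref{weak}.

\head{Step 2: General test functions}\\[1mm]
Let $\phi\in C_c^\infty(\Omega\times\R^d\times\R)$. Step 1 applies to $\chi_k\phi$, so
\[
  \iint\bigl(\chi_k\,\calL\phi+\phi\;p\cdot\nabla\chi_k\bigr)\dd W(t)\dd t=0 .
\]
Outside $\calS$ we have $\chi_k\to1$ and
$|\nabla\chi_k|\le\|\theta'\|_\infty(1+|\nabla U_s|)/k$. There the integrand converges
to $\calL\phi$, and it is bounded by $C(1+|\nabla U_s|)$ because $p$ and $\nabla U_b$
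are bounded on the support of $\phi$. It also vanishes outside a fixed bounded time
interval. Since $W(t)(\calS\times\R^d)=0$, \eqref{force} and dominated convergence
give \eqref{weak}.\eop

\section{An a priori estimate for the truncated potential}\label{S:trunc}

It remains to supply the estimate used for (iii). Its error term grows with the
truncation level $k$. This does no harm, because we let $\eps\to0$ before
$k\to\infty$.

\begin{lemma}\label{L:trunc}
For all $\eps$, $t$ and $k>0$,
\[
  \bigl\|\min\{U_s,k\}\Psi_\eps(\cdot,t)\bigr\|^2\le A^2+\eps KC_0(1+k^2).
\]
\end{lemma}

\head{Proof}
Write $f=\min\{U_s,k\}$ and $\psi=\Psi_\eps(\cdot,t)$. By \eqref{P}, $f$ is constant
near $\calS$ and locally Lipschitz elsewhere, with $|\nabla f|\le C_0(1+k^2)$ almost
everywhere. So $f\psi\in H^1$. Using \eqref{energy}, one integration by parts, and
$0\le f\le U_s$, we find
\begin{align*}
  A\|f\psi\|&\ge\mathrm{Re}\Bigl\langle f\psi,
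     \Bigl(-\frac{\eps^2}2\Delta+U_s\Bigr)\psi\Bigr\rangle\\
  &=\frac{\eps^2}2\int f|\nabla\psi|^2
    +\frac{\eps^2}2\,\mathrm{Re}\int\overline\psi\,\nabla f\cdot\nabla\psi
    +\int fU_s|\psi|^2\\
  &\ge\|f\psi\|^2-\frac\eps2K\|\nabla f\|_\infty .
\end{align*}
Since $A\|f\psi\|\le\frac12A^2+\frac12\|f\psi\|^2$, the lemma follows.\eop

\end{document}
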